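# Lorenz renormalization by the contraction principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Lorenz maps with any real critical exponent α > 1 and certain monotone combinatorial types, Martens and Winckler proved a priori bounds, existence of periodic points and unstable manifolds of renormalization, and uniqueness of each infinite type in monotone families. We give a short proof for the same exponents and types. We prescribe the critical values of the renormalization and solve for those of the original map, which reduces these results to one estimate on backward orbits and the contraction principle. The proof also shows that each bi-infinite sequence of types determines a unique point of the limit set.

## 1. Results

### Setting

Fix $\alpha>1$. A *Lorenz map* $f=(u,v,c,\phi,\psi)$ has branches $f_0=\phi\circ Q_0$ on $[0,c)$ and $f_1=\psi\circ Q_1$ on $(c,1]$, where

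$$Q_0(x)=u-u\Big(\frac{c-x}{c}\Big)^\alpha,\qquad Q_1(x)=1-v+v\Big(\frac{x-c}{\varepsilon}\Big)^\alpha,\qquad \varepsilon=1-c.$$

Here $u,v\in[0,1]$, and $\phi,\psi$ are increasing $C^2$ diffeomorphisms of $[0,1]$. We call $\xi=(u,v)$ the *heights* and $y=(c,\phi,\psi)$ the *shape*. Put $h=\phi^{-1}$, $k=\psi^{-1}$ and $g_i=f_i^{-1}$. The critical values are $c_-=\phi(u)$ and $c_+=\psi(1-v)$. The map is *nontrivial* if $c_+<c<c_-$.

A nontrivial map is *renormalizable of type* $(a,b)$ if some interval $C=[p,q]$, with $p<c<q$, has a first-return map that equals $f_1^a\circ f_0$ on $[p,c)$, equals $f_0^b\circ f_1$ on $(c,q]$, and rescales affinely to a nontrivial Lorenz map $Rf$. Primes denote the data of $Rf$. Thus $h'$ and $k'$ are the rescaled restrictions to $C$ of

$$H=h\circ g_1^a,\qquad K=k\circ g_0^b.$$

Fix $\sigma\in(0,1)$, $\beta\in(0,\sigma^2/\alpha^2)$ and $\lambda\in(0,\frac12]$. As in [MW], all types are taken from the following set, which is assumed nonempty:

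$$\Omega=\{(a,b):\ \alpha+\sigma\le a+1\le2\alpha-\sigma,\quad b_0\le b\le(1+\sigma^2/\alpha^2-\beta)b_0\}.$$

Write $Ng=D^2g/Dg$, $\operatorname{Dist}g=\operatorname{osc}\log Dg$, $\delta=b_0^{-2}$ and $X=[\frac12,1]\times[\lambda,1]$. Let $Y$ be the set of shapes with

$$\alpha^{-b_0/\alpha}\le\varepsilon\le\theta\alpha^{-\sigma b_0/\alpha^2},\tag{1}$$

$$\operatorname{Dist}\phi,\ \operatorname{Dist}\psi\le\delta,\tag{2}$$

$$|Nh(x)|,\ |Nk(x)|\le \frac4{x(1-x)}.\tag{3}$$

Let $\mathcal K$ be the set of maps with shape in $Y$.

Conditions (1) and (2) are those of [MW]. Condition (3) replaces negative Schwarzian derivative. If $Sg\ge0$ on an interval $I$, then $(Dg)^{-1/2}$ is positive and concave, which gives Koebe's inequality

$$|Ng(x)|\le2/\operatorname{dist}(x,\partial I).\tag{4}$$

So (3) follows from $S\phi,S\psi\le0$. This is the form of the hypothesis used in the invariance proof of [MW] and stated in [MW2]. Condition (3) also holds if the map of shape $y$ with $u=v=1$ has $Sf<0$. In that case $Nh=Ng_0-(1-1/\alpha)Dh/(1-h)$, and similarly for $k$.

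The unstable manifolds of [MW] lie in a space of decomposed maps, a notion due to Martens [M2]. A *pure map* $\mu_s$ is a rescaled restriction of $x|x|^{\alpha-1}$ to an interval avoiding $0$. It is labelled by $s=\int_0^1N\mu_s$, and $\mu_0=\mathrm{id}$. Explicitly,

$$D\mu_s(x)\ \text{ is proportional to }\ \big(1+(e^{s/(\alpha-1)}-1)x\big)^{\alpha-1}.$$

In a *pure decomposed map* $(\xi,c,s)$, each of $\phi,\psi$ is given as a composition of factors $\mu_{s_\tau}$ over a countable ordered index set. Identity factors are ignored. Let $\|s\|$ be the larger of the two $\ell^1$ norms, and define $\bar{\mathcal K}$ by (1) and $\|s\|\le\delta$.

To renormalize a decomposed map, write $f_1^a\circ\phi$ and $f_0^b\circ\psi$ as compositions of these factors and of $Q_0,Q_1$. Restrict each factor to the corresponding pullback of $C$, and rescale it. The *limit set* $\Lambda$ is the union of the bi-infinite orbits of $R$ in $\bar{\mathcal K}$.

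**Conventions.** The integer $b_0$ is large. The letter $P$ denotes a fixed power of $b_0$, and $\eta$ denotes $e^{-\nu b_0}$ for a fixed $\nu>0$. The exponents may change from line to line, but never depend on the map. Quantities bounded by $\eta$ are *negligible*. For example, $P\eta$ is negligible, and by (1) so is every fixed positive power of $\varepsilon$. Constants in $O$, $\lesssim$ and $\asymp$ depend only on $\alpha$ and $\sigma$.

**Theorem.** There is $\theta>1$ such that the following hold for all large $b_0$.

**A. Invariance.** Let $f\in\mathcal K$ be renormalizable. If $v'\ge\lambda$, or if $Rf$ is renormalizable, then $Rf\in\mathcal K$. The same holds for $\bar{\mathcal K}$.

**B. Periodic points.** Every sequence in $\Omega^{\mathbb Z}$ is realized by exactly one orbit in $\Lambda$. This orbit is periodic if the sequence is. The renormalizations of two maps in $\bar{\mathcal K}$ of the same infinite type approach each other exponentially.

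**C. Unstable manifolds.** For $f\in\Lambda$, let $W^u(f)$ consist of all nontrivial maps in $\bar{\mathcal K}$ with $v\ge\lambda$ that have a backward orbit in $\bar{\mathcal K}$ with the same types as that of $f$. Then $W^u(f)$ is the nontrivial part of a $C^1$ graph $(c,s)=\gamma(\xi)$ over $X$, with negligible Lipschitz constant. These backward orbits approach that of $f$ at rate $O(\eta^n)$.

Moreover, at every renormalizable map in $\bar{\mathcal K}$ with $v'\ge\lambda$, the derivative $DR$ sends the cone $\max(|\dot c|,\|\dot s\|)\le|\dot\xi|$ into the cone of aperture $\eta$, and expands it by at least $1/\eta$.

**D. Families.** Consider either $W^u(f)$ or a monotone family $\{(\xi,y):\xi\in[0,1]^2\}$ with $y\in Y$ fixed. It contains exactly one map of each type in $\Omega^{\mathbb N}$, and these maps form a Cantor set.

**E. Dynamics.** Let $f$ be infinitely renormalizable and $C^3$, with $Sf<0$, and assume (1) and (2). Then every $R^nf$ satisfies (1) and has distortions at most $2\delta$, so the renormalizations are $C^0$-precompact. The map $f$ is ergodic and has no wandering intervals. The closure of its critical orbits is a Cantor set of measure zero and Hausdorff dimension in $(0,1)$, and it attracts almost every point.

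### Previous work and what is new

Apart from uniqueness and convergence in B, these are the results of Martens and Winckler [MW]: see their Theorems 4.2 and 4.3 (A), 6.1 (B), 12.3 and Section 10 (C), 11.4 and 12.5 (D), and Sections 3 and 5 (E). Their construction of unstable manifolds also takes place in $\bar{\mathcal K}$ and makes the same cut $v\ge\lambda$.

The published proof takes 73 pages, and I know of no shorter one. It estimates the infinite matrix $DR$ entry by entry. It obtains periodic points from degree theory and the full family theorem, and it obtains D through the topology of parameter islands. Other combinatorics are treated in [G] and [MW2], and by computer in [W1].

The proof below needs none of those three steps, and it uses no lemma from these papers. We replace $R:(\xi,y)\mapsto(\xi',y')$ by the *cross map*

$$(\xi',y)\longmapsto(\xi,y').$$

Two observations make this effective.

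1. The equations defining the cross map have exponentially small right-hand sides, whose logarithms have polynomially bounded derivatives. Crude estimates therefore suffice.
2. In the coordinate $\log\varepsilon$, the critical point has multiplier $-(a+1-\alpha)/\alpha$, up to a negligible error. The restriction on $a$ makes this a contraction.

The second observation gives the extra conclusions in B. Uniqueness of the periodic points was conjectured in [MW, §6]. We prove uniqueness and convergence in $\bar{\mathcal K}$, and make no such claim for arbitrary $C^3$ maps.

Cross maps are Shilnikov's device; see [GL]. Winckler prescribes the heights of the renormalization in the numerical algorithm of [W2]. Lemma 1 shortens a bootstrap from [MW, §4], and Section 6 uses nice intervals as in [M1, MW]. The only theorem from dynamics that we quote is Mañé's, and it is used only for E.

## 2. Backward orbits

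Write $C=[c-l,c+r]$ and set

$$z=\Big(\frac{1-u}{\varepsilon},\ 1-v,\ \frac l\varepsilon,\ \frac r\varepsilon\Big),\qquad Z=[0,\tfrac14]^4,\qquad J=[c-\tfrac\varepsilon4,c+\tfrac\varepsilon4].$$

In Lemmas 1–3 we assume that $\phi$ and $\psi$ have distortion at most $2\delta$. Hence $Dh,Dk\in[e^{-2\delta},e^{2\delta}]$.

**Lemma 1.** If $f$ is renormalizable and $e^{-b_0^2}\le\varepsilon\le\delta$, then $z\in Z$. In particular $\xi\in X$.

*Proof.* We show that $z\to0$ uniformly as $b_0\to\infty$. Put $m=ce^{-2\delta}$, so that $m\to1$, and put $d=c-g_0^{b-1}(c)>0$. The itineraries and the nontriviality of $Rf$ give $c_+\le f(q)\le c-d$ and $c_-\ge g_1(c)$. The formulas for the branches then give

$$c_--c\ge g_1(c)-c\ge m\varepsilon d,\qquad c-g_0(x)\ge m(c_--x)^{1/\alpha}.$$

Iterate the second inequality, using $c_--x\ge c-x$ after the first step. This yields

$$d\ge m^{\alpha/(\alpha-1)}(m\varepsilon d)^{\alpha^{1-b}}.$$

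Since $\varepsilon^{\alpha^{1-b}}\to1$, we get $d\to1$. Now $1-c_-\le\varepsilon(1-md)$ gives $z_1\to0$. Also $f(q)\to0$, which gives $z_2,z_4\to0$.

The interval $f([p,c))$ has length $\asymp l^\alpha$ and lies in $[c,1]$. Hence $l\to0$ and $C\subset[\frac12,1]$. On $[\frac12,1]$ we have $Dg_1\lesssim\varepsilon$, so

$$l^\alpha\lesssim|g_1^a(C)|\lesssim\varepsilon^a(l+r).$$

Therefore $z_3^\alpha\lesssim\varepsilon^\sigma(z_3+z_4)$, and $z_3\to0$. ∎

To measure dependence on the data, we move the data along a $C^1$ path, with $Dh$ and $Dk$ jointly $C^1$ in $x$ and the path parameter. A dot denotes the derivative along the path. Put

$$\|\dot y\|=|\dot\varepsilon/\varepsilon|+\sup|D\dot h|+\sup|D\dot k|.$$

The set $Y$ is convex in the coordinates $(\log\varepsilon,h,k)$. So bounds along paths give Lipschitz bounds for the corresponding metric.

Let $V$ be the sum of the speeds of the independent variables. Call a positive quantity $F$ *tame* if $|\dot F|\le PVF$. Tameness is preserved by sums, averages, fixed real powers, and products of at most $P$ factors. **A negligible tame quantity satisfies $|\dot F|\le\eta V$.**

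Call $x\in(0,1)$ a *tame point* if $x$ and $1-x$ are tame, that is, if $|\dot x|\le PVx(1-x)$. Since $\dot h$ vanishes at $0$ and $1$, we have $|\dot h(x)|\le2Vx(1-x)$. Together with (3), this shows that for a tame point $x$ the point $h(x)$ and the quantity $Dh(x)$ are tame. The same holds for $k$.

**Lemma 2.** Assume (1) and $z_1,z_2\le\frac14$. Let $x=c+w\varepsilon\in J$. Put $x_i=g_0^i(x)$ for $1\le i\le b$, and $\tilde x_j=g_1^j(x)$ for $1\le j\le a$.

(a) The points $x_i$ lie to the left of $J$, the points $\tilde x_j$ lie to its right, and

$$\frac{Dg_1^j(x)}{\tilde x_j-c}\asymp\varepsilon^{j-1},\qquad 1-H(x)\asymp\varepsilon^{a+1},\qquad DH(x)\asymp\varepsilon^a,$$

$$\frac{Dg_0^i(x)}{c-x_i}\asymp\frac{\alpha^{-i}}\varepsilon,\qquad K(x)\asymp b\alpha^{-b},\qquad DK(x)\asymp\frac{\alpha^{-b}}\varepsilon.$$

(b) Let $y\in Y$, and take $z_1,z_2,w,y$ as independent variables. Then these six quantities are tame. So are the points $x_i,\tilde x_j$ and their distances to $c$.

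(c) Suppose in addition that $Nh$ and $Nk$ are negligible. Then, with $z_1,z_2,w,h,k$ fixed,

$$\frac{\partial\log DH(x)}{\partial\log\varepsilon}=a+O(\eta),\qquad\frac{\partial\log DK(x)}{\partial\log\varepsilon}=-1+O(\eta).$$

*Proof.* Put $x_0=\tilde x_0=x$. This is a tame point, because $1-x=(1-w)\varepsilon$.

*The right branch.* Let $e_j=(1-k(\tilde x_j))/v$, so that $e_j\asymp1-\tilde x_j$. With $G(e)=1-(1-e)^{1/\alpha}$,

$$1-\tilde x_{j+1}=\varepsilon G(e_j),\qquad Dg_1(\tilde x_j)=\frac\varepsilon v\,Dk(\tilde x_j)\,DG(e_j).$$

The functions $G(e)/e$ and $DG(e)$ are smooth and positive near $0$. Induction over the $a<2\alpha$ steps proves (a) and (b) for this branch.

For (c), note that $e_j$ is negligible and tame. Hence the factors $DG(e_j)$ have negligible derivatives, and so do $Dk(\tilde x_j)$ and $Dh(\tilde x_a)$ by hypothesis. Only the factor $\varepsilon^a$ of $DH$ remains.

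*The left branch: sizes.* For $\zeta\in[0,1]$, let $\bar h(\zeta)=1+O(\delta)$ be the mean of $Dh$ over $[\zeta,1]$. Then

$$u-h(\zeta)=(c-\zeta)\bar h(\zeta)+\varepsilon\big(\bar h(\zeta)-z_1\big).$$

In particular,

$$u-h(x)=\varepsilon\big((1-w)\bar h(x)-z_1\big)\asymp\varepsilon.\tag{5}$$

So $c-x_1\asymp\varepsilon^{1/\alpha}$, and the sequence $x_i$ decreases. For $\zeta\in[0,x_1]$ the ratio $\varepsilon/(c-\zeta)$ is negligible, and therefore

$$E(\zeta):=\frac{(c-\zeta)Dh(\zeta)}{u-h(\zeta)}=\frac{Dh(\zeta)}{\bar h(\zeta)+\frac{\varepsilon}{c-\zeta}(\bar h(\zeta)-z_1)}=1+O(\delta).\tag{6}$$

Use the coordinate $t=-\log(1-\zeta/c)$, and let $t_i$ correspond to $x_i$ for $i\ge1$. Then

$$\alpha t_{i+1}=-\log\big(1-h(x_i)/u\big)\qquad(i\ge0).\tag{7}$$

In this coordinate $g_0$ fixes $0$ and has derivative $E/\alpha$. Hence $\alpha t_{i+1}=(1+O(\delta))t_i$ for $i\ge1$, and

$$\frac{Dg_0^i(x)}{c-x_i}=\frac{dt_i}{dx}=\alpha^{-i}\,\frac{Dh(x)}{u-h(x)}\prod_{n=1}^{i-1}E(x_n).\tag{8}$$

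Since $b\delta\le1$ and $t_1\asymp\log(1/\varepsilon)\asymp b$, this proves (a).

*Tameness.* We have $\dot u,\dot c=O(\varepsilon V)$ and $u-h(x_i)\asymp1-x_i\gtrsim\varepsilon$. For $i\ge1$ we also have

$$\dot x_i=(c-x_i)\dot t_i+x_i\dot c/c.$$

Differentiating (7) therefore gives

$$\dot t_1=O(V),\qquad\alpha\dot t_{i+1}=E(x_i)\dot t_i+O(x_iV).$$

Because $x_i\le t_i$, it follows that

$$|\dot t_{i+1}/t_{i+1}|\le(1+O(\delta))\,|\dot t_i/t_i|+O(V).$$

Thus $|\dot t_i|\lesssim bVt_i$ for all $i\le b$. Also $t_i/x_i\le t_1/x_1\lesssim b$. So the points $x_i$ are tame, and so are the quantities $c-x_i=ce^{-t_i}$ and $u-h(x_{i-1})=ue^{-\alpha t_i}$. Every factor in (8) is therefore tame, which proves (b).

*The derivative in $\varepsilon$.* Under the hypothesis of (c), the functions $D^2h$, $D^2k$ and $D\bar h$ are negligible. The ratios $\varepsilon/(c-x_i)$ are negligible and tame. By (6), each $E(x_i)$ has negligible derivative. So do $Dh(x)$, $Dk(x_b)$ and $c-x_b$. By (8), the only remaining factor of $DK(x)$ is $1/(u-h(x))$. Its logarithmic derivative is $-1+O(\eta)$ by (5). ∎

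## 3. The cross map

Fix a type, a shape $y$ satisfying (1), and the desired heights $\xi'=(u',v')\in(0,1]^2$. The unknown is $z\in Z$. It determines $u$, $v$ and $C=[p,q]\subset J$. Let $A$ and $B$ be the means of $DH$ and $DK$ over $C$, read as their values at $c$ if $C=\{c\}$.

The return map must fix $p$ and $q$, which means $Q_0(p)=H(p)$ and $Q_1(q)=K(q)$. It must also rescale to a map with heights $\xi'$. Together these conditions read

$$u=(1-u')H(p)+u'H(q),\qquad u(l/c)^\alpha=u'A(l+r),$$

$$1-v=v'K(p)+(1-v')K(q),\qquad v(r/\varepsilon)^\alpha=v'B(l+r).$$

Put

$$l_0=c(u'A/u)^{1/\alpha},\qquad r_0=\varepsilon(v'B/v)^{1/\alpha},\qquad M=(l_0+r_0)^{1/(\alpha-1)}.$$

For $l+r>0$, the two equations on the right say that $l=Ml_0$ and $r=Mr_0$. The system is thus $z=T(z)$, where

$$T(z)=\Big(\frac{1-(1-u')H(p)-u'H(q)}{\varepsilon},\ \ v'K(p)+(1-v')K(q),\ \ \frac{Ml_0}\varepsilon,\ \ \frac{Mr_0}\varepsilon\Big).$$

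By Lemma 1, every renormalization gives a solution in $Z$. Conversely, for any solution, the pullbacks $g_1^j(C)$ and $g_0^i(C)$ miss $C$ by Lemma 2(a). So the first-return map to $C$ has the required form and rescales to a Lorenz map $f'=(\xi',y')$. It is a renormalization exactly when $f'$ is nontrivial.

**Lemma 3.** $T(z)$ is negligible for all $z\in Z$. At a fixed point of $T$ the following hold.

(a) If $\xi'\in X$, then $\varepsilon'$ satisfies (1).

(b) Let $f'$ be nontrivial, with distortions at most $2\delta$. If $v'\ge\lambda$, or if $f'$ is renormalizable, then $\xi'\in X$.

(c) If $y\in Y$, then $Nh'$ and $Nk'$ are negligible. In particular $y'$ satisfies (2) and (3).

*Proof.* Lemma 2(a) and (1) give

$$T_1\asymp\varepsilon^a,\qquad T_2\asymp b\alpha^{-b}\le\eta\varepsilon,\qquad(T_3+T_4)^{\alpha-1}=\frac{(l_0+r_0)^\alpha}{\varepsilon^{\alpha-1}}\lesssim\varepsilon^{\sigma}+\alpha^{-b}.\tag{9}$$

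At a fixed point,

$$\frac{\varepsilon'}{c'}=\frac{r_0}{l_0}=\frac\varepsilon c\Big(\frac{v'uB}{u'vA}\Big)^{1/\alpha}\asymp\Big(\frac{v'}{u'}\Big)^{1/\alpha}\rho,\qquad\text{where }\rho^\alpha=\alpha^{-b}\varepsilon^{-(a+1-\alpha)}.\tag{10}$$

Since $\sigma\le a+1-\alpha\le\alpha-\sigma$, the bounds on $b$ and $\varepsilon$ give

$$\theta^{-1}\alpha^{-(1-\beta)b_0/\alpha}\le\rho\le\alpha^{-\sigma b_0/\alpha^2}.$$

For (a), choose $\theta$ to absorb the constant in the upper bound (10). The lower bound in (1) then holds for large $b_0$, because $\beta>0$.

For (b), nontriviality gives $u'\ge e^{-2\delta}c'$ and $v'\ge e^{-2\delta}\varepsilon'$. Substituting these in (10) yields $\rho^{\alpha/(\alpha-1)}\lesssim\varepsilon'\lesssim\rho$. Hence $u'\ge\frac12$. If $f'$ is renormalizable, Lemma 1 applies to it and gives $\xi'\in X$.

For (c), vary only $w$ in Lemma 2(b). This gives $|NH|,|NK|\le P/\varepsilon$ on $J$. Rescaling multiplies these bounds by $|C|$, and $|C|\le\eta\varepsilon$ by (9). ∎

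Applying (c), (b) and (a) in that order proves **A** for $\mathcal K$.

We record why $Rf$ is unambiguous. In a nontrivial map with distortions at most $2\delta$, a fixed point $x<c$ satisfies

$$Df(x)\ge\alpha e^{-2\delta}\,\frac{c_--x}{c-x}>1,$$

and the same holds on the right. Consequently:

$$0\text{ and }1\text{ are the only fixed points, and both are repelling.}\tag{11}$$

For $f\in\mathcal K$, the integers $a,b$ are the entry times of the critical values into $J$, so the type is unique. The interval $C$ is then unique by (11) applied to the return map. Finally, the words $01^a,10^b$ are not concatenations of shorter renormalization words, so $R$ is the usual operator.

**Proposition 4.** For each $\omega\in\Omega$ and $(\xi',y)\in X\times Y$, the equation $z=T(z)$ has a unique solution in $Z$. It defines a map

$$\mathcal X_\omega:X\times Y\to X\times Y,\qquad(\xi',y)\mapsto(\xi,y').$$

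With $V=|\dot\xi'|+\|\dot y\|$, we have

$$|\dot z|\le\eta V,\qquad|\dot\xi|\le\eta\varepsilon V,\qquad\|\dot y'\|\le PV.\tag{12}$$

The map $(\xi,y)$ is always nontrivial. If $(\xi',y')$ is nontrivial, then $\mathcal X_\omega(\xi',y)=(\xi,y')$ is equivalent to $R(\xi,y)=(\xi',y')$ with type $\omega$.

*Proof.* By Lemma 2, each component of $T$ is tame in $(z,\xi',y)$. For the dependence of $T_1,T_2$ on $\xi'$, use $1-H(p)\asymp1-H(q)$ and $K(p)\asymp K(q)$. The components are also negligible, so

$$|\dot T|\le\eta(|\dot z|+V).$$

Hence $T$ is a contraction of $Z$. Its fixed point is $C^1$ along paths and satisfies $|\dot z|\le\eta V$.

The components of $z=T(z)$ are tame. Thus $1-u$ and $1-v$ are tame, and by (9) they are at most $\eta\varepsilon$. This gives the bound on $\dot\xi$. The quantities $\varepsilon'=r/(l+r)$, $Dh'(x)=DH(p+x|C|)/A$ and $Dk'(x)$ are tame, which gives the bound on $\dot y'$.

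Lemma 3 gives $y'\in Y$, and $z\in Z$ makes $(\xi,y)$ nontrivial. The final equivalence was shown above. ∎

## 4. Families

**Proposition 5.** Let $\gamma_0:X\to Y$ be $P$-Lipschitz. Its graph contains exactly one map of each type $(\omega_n)\in\Omega^{\mathbb N}$, and these maps form a Cantor set.

*Proof.* Choose a fixed power $L$ of $b_0$ that exceeds both the Lipschitz constant of $\gamma_0$ and twice the $P$ in (12). Suppose that $\gamma_n:X\to Y$ is $L$-Lipschitz. For $\xi'\in X$, consider the equation

$$(\xi,y')=\mathcal X_{\omega_n}(\xi',\gamma_n(\xi)).$$

Its first component is a fixed-point equation for an $\eta L$-contraction of $X$. Denote the solution by $\xi=G_n(\xi')$, and put $\gamma_{n+1}(\xi')=y'$. By (12),

$$|\Delta\xi|\le\eta(|\Delta\xi'|+L|\Delta\xi|),\qquad\|\Delta y'\|\le\tfrac L2(|\Delta\xi'|+L|\Delta\xi|).$$

So $G_n$ is $2\eta$-Lipschitz, and $\gamma_{n+1}$ is again $L$-Lipschitz.

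For each $n$, the nested compact sets $G_n\circ\dots\circ G_m(X)$ shrink to a point $\xi_n$ as $m\to\infty$. This is the only sequence in $X$ with $\xi_n=G_n(\xi_{n+1})$. By Proposition 4, the maps $(\xi_n,\gamma_n(\xi_n))$ are all nontrivial, so they form an orbit of $R$ with the given types.

Conversely, take any map of this type on the graph. By A, Lemma 1 and Proposition 4, the heights of its renormalizations satisfy the same recursion. This proves uniqueness.

The map $(\omega_n)\mapsto\xi_0$ is continuous because the $G_n$ contract. It is injective because a map determines its type. Its image is therefore a Cantor set. ∎

Take $\gamma_0$ constant. By Lemma 1, every renormalizable member of the family has heights in $X$. This proves **D** for monotone families.

## 5. The limit set

### The cross map on pure decompositions

For small complex $s$, the map $\mu_s^{-1}(x)$ is holomorphic in $(s,x)$ for $|x|<3$, and equals $x+O(|s|)$. Suppose that $\sum|s_\tau|$ is below a small constant. Then every finite ordered composition of the inverse factors equals $x+O(\|s\|)$ on $|x|<2$, with bounded derivative. Inserting one more factor changes it by $O(|s_\tau|)$.

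Hence the compositions over all subsets of the index set converge, and they are holomorphic in $(s,x)$. Cauchy's estimates bound their derivatives of each order, independently of the index set. In particular,

$$Nh,\ Nk=O(\|s\|),\qquad D\dot h,\ D\dot k=O(\|\dot s\|).$$

Since also $\operatorname{Dist}\phi,\operatorname{Dist}\psi\le\|s\|$, maps in $\bar{\mathcal K}$ compose to maps in $\mathcal K$. So $\mathcal X_\omega$ lifts to a map $(\xi',\varepsilon,s)\mapsto(\xi,\varepsilon',s')$, and (12) holds with

$$V=|\dot\xi'|+|\dot\varepsilon/\varepsilon|+\|\dot s\|.$$

**Lemma 6.** For fixed $b_0$, the lifted cross map is smooth, with derivatives bounded independently of the index sets. There is a negligible $\eta_0$ such that, for $\|s\|\le\delta$,

$$\|s'\|\le\eta_0,\qquad\|\dot s'\|\le\eta V.\tag{13}$$

If $\|s\|\le\eta_0$, then

$$|\dot\varepsilon'/\varepsilon'|\le(1-\sigma/\alpha+\eta)\,|\dot\varepsilon/\varepsilon|+P(|\dot\xi'|+\|\dot s\|).\tag{14}$$

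*Proof.* The renormalization has two kinds of factors. First, $a+b$ factors come from $Q_0$ and $Q_1$. Their labels are

$$(\alpha-1)\int_C\frac{Dg(x)}{g(x)-c}\,dx,\qquad g=g_0^i\ \text{ or }\ g=g_1^j.$$

Their absolute values are negligible and tame by Lemma 2, since $|C|$ is tame and $|C|\le\eta\varepsilon$.

Second, each old factor $\mu_{s_\tau}$ is restricted to at most $b+1$ pullbacks $I$ of $C$. The new label is $m_Is_\tau$, where

$$m_I=\int_I\frac{N\mu_{s_\tau}(x)}{s_\tau}\,dx.$$

The integrand is analytic in $(s_\tau,x)$ and equals $1$ at $s_\tau=0$. The interval $I$ is the image of $C$, $g_0^i(C)$ or $g_1^j(C)$ under a partial composition of inverse factors. By Lemma 2, $|I|$ is negligible and tame, and the endpoints of $I$ have speed at most $PV$. Hence $m_I$ is negligible and tame. Summing over the factors gives (13).

For (14), differentiate the logarithm of the exact expression in (10). The variables $\xi'$ and $s$ contribute at most $P(|\dot\xi'|+\|\dot s\|)$. The variable $z$ contributes at most $P|\dot z|\le\eta V$. By Lemma 2(c), the coefficient of $\dot\varepsilon/\varepsilon$ is

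$$1+\frac{-1-a}{\alpha}+O(\eta),$$

which has modulus at most $1-\sigma/\alpha+\eta$. The left side has derivative $\dot\varepsilon'/(c'\varepsilon')$, so (14) follows.

Finally, for fixed $b_0$, the map $T$ is built from $h$ and $k$ by finitely many smooth operations, with arguments bounded away from singularities. By the implicit function theorem, $z$ has bounded derivatives of each order. The same then holds for $\xi$, $\log\varepsilon'$, the $a+b$ new labels and, uniformly, the multipliers $m_I$. Smoothness into $\ell^1$ follows because multiplication $\ell^\infty\times\ell^1\to\ell^1$ is bounded and bilinear. ∎

The bound on $\|s'\|$ completes **A**. It also shows that a map with an infinite past has $\|s\|\le\eta_0$.

*Remark.* The limit set does not grow if, as in [MW], we allow arbitrary factors with $\sum_\tau\sup|N\phi_\tau|$ bounded by a constant along an orbit over $\mathcal K$. Restricting a factor to $I$ and rescaling multiplies both its nonlinearity norm and its distance from the pure maps by at most $|I|\le\eta$. An infinite past therefore forces all factors to be pure, with negligible total norm.

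Restrict to $\|s\|\le\eta_0$, and use the complete metric

$$\max\big(W|\Delta\xi|,\ |\Delta\log\varepsilon|,\ W\|\Delta s\|\big),$$

where $W$ is a sufficiently large fixed power of $b_0$. By (12), (13) and (14), **each $\mathcal X_\omega$ is a contraction with ratio $\chi=1-\sigma/(2\alpha)$.**

### Proof of B

Fix $(\omega_n)\in\Omega^{\mathbb Z}$. We first identify the index sets. Start with empty index sets at time $-m$, apply the renormalization rule, and take the increasing union as $m\to\infty$. The resulting sets index all factors descended from some $Q_0$ or $Q_1$. In an orbit with infinite past, any other factor is the identity, because its label has been multiplied by $m_I\le\eta$ infinitely often.

Consider sequences $(\xi_n,y_n)_{n\in\mathbb Z}$ with $\xi_n\in X$ and $y_n=(\varepsilon_n,s_n)$, where $\varepsilon_n$ satisfies (1) and $\|s_n\|\le\eta_0$. Give this space the supremum metric. By Lemma 1 and Proposition 4, the orbits with the given types are exactly the solutions of

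$$(\xi_n,y_{n+1})=\mathcal X_{\omega_n}(\xi_{n+1},y_n)\qquad\text{for all }n.\tag{15}$$

The right side defines a $\chi$-contraction of the sequence space, so there is exactly one solution. If $(\omega_n)$ is periodic, shifting by its period gives another solution. Hence the orbit is periodic. Composing the factors gives a periodic point of $R$ on ordinary Lorenz maps.

Now take two forward orbits with the same types, and add identity factors so that their index sets agree. After one step both have $\|s\|\le\eta_0$. Let $d_n$ be the distance between their pairs $(\xi_{n+1},y_n)$. This sequence is bounded, and (15) gives $d_n\le\chi\max(d_{n-1},d_{n+1})$. Therefore

$$\sup_{m\ge n}d_m\le\chi\sup_{m\ge n-1}d_m,$$

which proves exponential convergence. ∎

### Proof of C, and of D for unstable manifolds

Prescribe $\xi_0\in X$, and impose (15) only for $n<0$. The same contraction argument gives a unique solution. Write $y_0=\gamma(\xi_0)$. By Proposition 4, the nontrivial part of the graph of $\gamma$ is exactly $W^u(f)$.

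The cross maps have uniformly bounded second derivatives, so the contraction is $C^1$ on the sequence space. Its fixed point is therefore a $C^1$ function of $\xi_0$.

The supremum distance $d$ between two solutions satisfies $d\le\chi\max(d,W|\Delta\xi_0|)$. Hence $d\le W|\Delta\xi_0|$, and $\gamma$ is $P$-Lipschitz in $(\log\varepsilon,s)$. Proposition 5 now completes **D**.

In the coordinates $(c,s)$ the Lipschitz constant is negligible. Indeed, $|\dot c_0|\le\varepsilon_0W|\dot\xi_0|$, and (13) gives $\|\dot s_0\|\le\eta P|\dot\xi_0|$.

At each time $n<0$, two backward orbits with these types lie on one such $P$-Lipschitz graph. By (12),

$$|\Delta\xi_n|\le\eta(|\Delta\xi_{n+1}|+P|\Delta\xi_n|).$$

So $|\Delta\xi_n|\le2\eta|\Delta\xi_{n+1}|$, which gives the stated rate.

It remains to check the cone field. By (11), $p$ and $q$ are repelling periodic points. They therefore depend smoothly on the decomposed map, and $R$ is differentiable. For a vector in the cone, (12) gives

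$$V\le|\dot\xi'|+2|\dot\xi|/\varepsilon\le|\dot\xi'|+2\eta V.$$

Thus $V\le2|\dot\xi'|$. By (12) and (13), each of $|\dot\xi|$, $|\dot c'|$ and $\|\dot s'\|$ is at most $\eta|\dot\xi'|$. ∎

## 6. Proof of E

Let $[0,1]=C_0\supset C_1\supset\cdots$ be the renormalization intervals of $f$. Their endpoints are periodic, and the orbit of $\partial C_n$ avoids $\operatorname{int}C_n$. Consequently, each component of the set of points that enter $\operatorname{int}C_n$ is mapped diffeomorphically onto $\operatorname{int}C_n$ by the first-entry map. Call the closures of these components *$n$-cells*.

**Distortion and a priori bounds.** Assume inductively that $R^nf$ satisfies (1) and has distortions at most $2\delta$. Let $J_n\subset C_n$ be the copy of the interior of its interval $J$. By Lemmas 1–3, $C_{n+1}$ contains the midpoint of $J_n$ and has negligible relative length in it. Moreover, the critical orbits meet $J_n$ only inside $C_{n+1}$.

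We claim that every inverse branch of the first-entry map to $C_{n+1}$ extends to $J_n$. Pull $J_n$ back along the orbit of an entering point. The process can stop only if an interval $G(J_n)$ already obtained contains the critical value of the next branch, say $c_-$. Then $c_-\in G(C_{n+1})$.

The preceding orbit point $x$ satisfies $x\le p$, where $p$ is the left endpoint of $C_{n+1}$. Also $f(x)\in\operatorname{int}G(C_{n+1})$. Since $f(x)\le f(p)<c_-$, the orbit of $p$ enters $\operatorname{int}C_{n+1}$. This contradiction proves the claim.

By (4), each such inverse branch $G$ has negligible distortion on $C_{n+1}$, and $|G(C_{n+1})|\le\eta|G(J_n)|$. The interval $G(J_n)$ lies in one $n$-cell. So each $(n+1)$-cell has relative length at most $\eta$ in the $n$-cell containing it.

The diffeomorphic parts of $R^{n+1}f$ are restrictions of $\phi$ and $\psi$ followed by first-entry maps. Their distortions are thus at most $\delta+\eta\le2\delta$. Lemma 3(b) and (a) give (1) for $R^{n+1}f$, which closes the induction. In particular, $n$-cells have length at most $\eta^n$.

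**Almost every point enters every $C_n$.** All periodic points are repelling, by Singer's argument. Suppose that $f^m(x)=x$ and $Df^m(x)\le1$. Then $x\ne0,1$ by (11). Since $(Df^m)^{-1/2}$ is strictly convex, $Df^m<1$ on one whole side of $x$ in its branch, and that side is attracted to $x$.

The far endpoint of that side is not fixed, so it is a preimage of $c$. Hence a critical orbit converges to the orbit of $x$. This is impossible, since both critical orbits accumulate on $c$.

We now use Mañé's theorem [MS, Chapter III, §§2 and 5]: *for a $C^2$ interval map, a compact forward invariant set that contains no critical point, and whose periodic points are all hyperbolic repelling, has Lebesgue measure zero.* Modify $f$ inside $C_n$ to make it $C^2$. The theorem, applied to the points that never enter $\operatorname{int}C_n$, shows that the $n$-cells have full measure.

**No wandering intervals.** Every open interval meets the interior of an $n$-cell. For large $n$ it is longer than that cell, so it contains an endpoint of the cell. One of its iterates then contains a subinterval of $C_n$ adjacent to $\partial C_n$. By (11) and the nontriviality of $R^nf$, a further iterate contains $c$. So the preimages of $c$ are dense, and no interval wanders.

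**Ergodicity.** A forward invariant set $F$ of positive measure has a density point that lies in an $n$-cell for every $n$. These cells shrink, and they map onto $C_n$ with bounded distortion. Hence $|F\cap C_n|/|C_n|\to1$. Any two such sets therefore intersect in positive measure.

**The attractor.** Call a cell *marked* if its interior meets a critical orbit. Let $\mathcal O_n$ be the finite union of the marked $n$-cells. The closure of the critical orbits is $\mathcal O=\bigcap_n\mathcal O_n$. An orbit that enters $C_n$ stays in $\mathcal O_n$ afterwards, so $\mathcal O$ attracts almost every point.

The marked $(n+1)$-cells in $C_n$ are the copies of the $a+b+1$ intervals $C$, $g_0^i(C)$, $g_1^j(C)$ of $R^nf$. Their relative lengths are bounded below in terms of $b_0$, by Lemma 2 and the bound $|C|\ge l_0^{\alpha/(\alpha-1)}\gtrsim\varepsilon^{a/(\alpha-1)}$. Now pull back by first-entry maps. Each marked $n$-cell contains at most $3b_0$ marked $(n+1)$-cells, each of relative length at least some $\kappa=\kappa(b_0)>0$.

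It also contains at least two. Indeed, one whole side of $C_n\setminus\{c\}$ passes through it on the way back to $C_n$. Each side contains a postcritical point whose next return lies in $C_{n+1}$, namely one in $g_0(C)$ or $g_1(C)$. Each side also contains a postcritical point whose next return does not, namely one in $C$ itself. In particular, $\mathcal O$ is perfect.

The covers $\mathcal O_n$ give

$$\dim_H\mathcal O\le\frac{\log(3b_0)}{\log(1/\eta)}<1.$$

So $\mathcal O$ is a Cantor set of measure zero.

For the lower bound, choose two marked subcells in each chosen cell, starting from $C_0$, and give each chosen $n$-cell mass $2^{-n}$. An interval of length $\kappa^n$ meets at most three of these cells. The mass distribution principle gives $\dim_H\mathcal O\ge\log2/\log(1/\kappa)>0$. ∎
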